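# Uninformed Agents and Deadlock in Bayesian Social Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study myopic Bayesian agents who repeatedly guess a binary state and observe their neighbors in an infinite undirected network. They are known to learn the state if private beliefs have no atoms. We show that unbounded private beliefs cannot replace this assumption. On the line, an arbitrarily small share of uninformed agents prevents learning when indifferent agents keep their previous action, even if all other signals are normal. Neighbors then disagree forever while strictly preferring their own actions. With Laplace noise, learning fails under every symmetric tie-breaking rule. Even without atoms, learning can be slower than any prescribed rate.

## 1. Introduction

People who face the same decision every day can watch what their friends do and revise their own choices. A mistake made today can be corrected tomorrow, and a strong piece of evidence has unlimited time to spread. Repeated interaction therefore seems to offer the best conditions for social learning.

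Gale and Kariv (2003) asked whether the actions that emerge from such interaction are optimal. There are two main positive answers. Mossel, Sly and Tamuz (2014) prove that agents on infinite undirected networks learn the state. Mossel, Mueller-Frank, Sly and Tamuz (2020) prove that unbounded signals yield learning on every infinite strongly connected network. Both results are set in a model where private beliefs have no atoms. The role attributed to this assumption is to rule out indifference, and the known counterexample rests on binary signals and exact ties.

This leaves three questions that, to our knowledge, have remained open. Do unbounded signals alone guarantee learning, as they do when each agent acts once? Can disagreement survive between agents who are never indifferent? And when there are no atoms, is any speed of learning guaranteed?

In this paper we answer all three. Unbounded signals do not guarantee learning: it fails once agents are uninformed with any positive probability (Theorem 1). Disagreement can last forever with strict preferences, and for Laplace noise it does so in every symmetric equilibrium (Theorem 2). Finally, there are atomless signals arbitrarily close to normal ones for which learning is as slow as we please (Theorem 3). These results hold on the line and on a family of trees of exponential growth.

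To see the mechanism, consider two neighbors who disagree, each backed by an ally on her other side. As time passes, each grows more impressed by her opponent's persistence. That persistence reflects two things: the opponent's own signal and the persistence of the opponent's ally.

We show that the second component is always offset. An agent sees her own ally directly, whereas she hears about the other ally one period late. She therefore holds out whenever her signal is above the average of the types that have held out so far. The highest type is never below this average. If that type is an atom, the dispute can last forever, and a few such disputes can enclose a group of mistaken agents.

**Related Literature.** Aumann (1976) and Geanakoplos and Polemarchakis (1982) began the study of agreement between Bayesians. For networks, Gale and Kariv (2003), Rosenberg, Solan and Vieille (2009) and Mueller-Frank (2013) show that lasting disagreement requires indifference in the limit. Our results are consistent with theirs, since a preference can be strict at every date and still vanish asymptotically.

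The closest paper is Mossel, Sly and Tamuz (2014), extended to forward-looking agents in Mossel, Sly and Tamuz (2015). Example A.1 of the 2014 paper shows that exact ties can freeze a chain of agents with binary signals. In that example information stops moving almost at once. Our signals may be arbitrarily strong and may keep moving through the network, so we must control their effect on a dispute without solving for equilibrium play.

We use two earlier ideas. The factorization of likelihoods on a tree is due to Kanoria and Tamuz (2013). The comparison of two disagreeing players as mirror images of each other appears in Migrow (2022), who studies two players with symmetric, atomless signals. In his model myopic disagreement ends almost surely.

When agents act once, unbounded signals yield learning under weak conditions on who observes whom (Smith and Sørensen, 2000; Acemoglu, Dahleh, Lobel and Ozdaglar, 2011). A separate literature gives agents a new signal in every period and studies exponential rates of learning (Huang, Strack and Tamuz, 2024; Rospuskova, 2026). Luo and Wolitzky (2026) prove folk theorems for forward-looking agents whose actions are public. Strategic incentives play no role in our results.

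## 2. Model

The state $\theta\in\{+1,-1\}$ takes each value with probability $1/2$. At each date $t=0,1,\dots$ every agent chooses an action in $\{+1,-1\}$. We abbreviate both states and actions to $+$ and $-$. An agent's action at date 0 is her *opening*.

*Network*: Fix $d\ge2$. Take the infinite tree in which every vertex has $d$ neighbors, and call its vertices *hubs*. Insert four further agents along each edge, and call the resulting tree $G_d$. Thus $G_2$ is the infinite line. Each agent observes the past actions of her neighbors.

*Payoffs*: An agent earns 1 if her action matches the state and 0 otherwise. Payoffs are not observed, and agents are myopic.

*Signals and information*: Each agent receives one private signal. Signals are i.i.d. given the state, and we identify a signal with its log-likelihood ratio $s$. Its unconditional distribution $\nu$ is symmetric about 0, with $\nu(\{0\})<1$. Its distribution in state $\theta$ is then
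$$
P^\theta(ds)=\frac{2}{1+e^{-\theta s}}\,\nu(ds).
$$
Every such $\nu$ defines a signal structure. Signals are *unbounded* if $\nu$ has unbounded support. An agent with $s=0$ is *uninformed*.

An agent's *type* consists of her signal and a sequence of independent private coins. For a set $I$ of types with positive probability, put
$$
A(I)=\log\frac{P^+(I)}{P^-(I)}=\log E^-[e^s\mid I].
$$
So $A(I)$ is an average of the signals in $I$.

*Strategies and equilibrium*: An agent's *belief* is the posterior log-odds of state $+$. In an equilibrium she plays $+$ when her belief is positive and $-$ when it is negative. On the path of play, equilibria differ only through the resolution of ties.

An equilibrium is *symmetric* if its behavioral strategies are invariant under the automorphisms of $G_d$ and under the reversal of all signs. In the *inertial* equilibrium, an indifferent agent tosses a fair coin at date 0 and repeats her previous action at later dates. She also repeats it after zero-probability histories. This equilibrium is symmetric. We consider symmetric equilibria throughout.

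Three positive constants will recur:
$$
p=P^+(s<0),\qquad \gamma=P^+(s>0)-P^+(s<0),\qquad m=\log\frac{1+\gamma}{1-\gamma}.
$$
An opening is correct with probability $(1+\gamma)/2$, so it has log-likelihood ratio $\pm m$.

*Benchmark*: If $\nu$ has no atoms, ties have probability zero and equilibrium play is unique. Mossel, Sly and Tamuz (2014) prove that in this case, on every infinite connected undirected network of bounded degree, each agent's action converges to $\theta$ almost surely. We use this theorem only for the assertions that learning does occur.

## 3. Messages and Beliefs

For neighbors $i$ and $j$, the *branch* $B_{ij}$ is the part of the tree that contains $i$ once the edge between them is removed. Suppose that $j$ is forced to play a string of actions $\beta$, while everyone in $B_{ij}$ follows her strategy.

For a string $\alpha$ of length $n$, let $P^\theta_{ij}(\alpha\mid\beta)$ be the probability in state $\theta$ that the first $n$ actions of $i$ are $\alpha$. It depends only on the first $n-1$ entries of $\beta$. It involves finitely many signals, so it is positive in both states or in neither. When it is positive, define the *message*
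$$
M_{ij}(\alpha\mid\beta)=\log\frac{P^+_{ij}(\alpha\mid\beta)}{P^-_{ij}(\alpha\mid\beta)}.
$$
The empty string has message 0. By symmetry, $M_{ij}(-\alpha\mid-\beta)=-M_{ij}(\alpha\mid\beta)$.

Strings $\alpha,\beta$ of equal length are *compatible* if $P^\theta_{ij}(\alpha\mid\beta)$ and $P^\theta_{ji}(\beta\mid\alpha)$ are both positive.

**Observation 1.** *If agent $i$ has played $\alpha$ and each neighbor $j$ has played $\beta_j$, then her belief is*
$$
s_i+\sum_j M_{ji}(\beta_j\mid\alpha).
$$

*Proof.* Fix a type of $i$, and strings $\beta_j$ that lead this type to play $\alpha$. By induction on the date, she observes these strings exactly when each branch $B_{ji}$, facing the forced string $\alpha$, produces $\beta_j$. The branches are disjoint. Given the state, these events are therefore independent of each other and of her type. Bayes' rule gives the formula. ∎

## 4. Some Properties of Messages

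We write $\alpha+$ and $\alpha-$ for the two extensions of $\alpha$ by one action. Inequalities involving a message are asserted whenever that message is defined.

**Observation 2.** *If $\alpha$ and $\beta$ are compatible, then*
$$
M_{ij}(\alpha-\mid\beta)\le M_{ij}(\alpha\mid\beta)\le M_{ij}(\alpha+\mid\beta), \tag{1}
$$
$$
M_{ij}(\alpha-\mid\beta)\le -M_{ji}(\beta\mid\alpha)\le M_{ij}(\alpha+\mid\beta). \tag{2}
$$

*Proof.* Force $j$ to play $\beta$, and consider the event that $i$ plays $\alpha$. On this event let $U$ be the sum of her signal and the messages from her neighbors other than $j$. By the argument for Observation 1, $U$ is the log-likelihood ratio of her information in the forced play. Hence $P^+(C)=E^-[e^U\mathbf 1_C]$ for every subevent $C$ that she can observe.

Her next action is $+$ only if $U\ge -M_{ji}(\beta\mid\alpha)$, and is $-$ only if $U\le -M_{ji}(\beta\mid\alpha)$. This gives (2). The likelihood ratio of $\alpha$ is a weighted average of the likelihood ratios of its extensions, which gives (1). ∎

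**Observation 3.** *If an agent's belief is negative at some date and all her neighbors play $-$ at that date, then her belief is negative at the next date.*

*Proof.* By (1), none of the messages that she receives increases. ∎

The next observation concerns an agent who changes her mind at the first opportunity.

**Observation 4.** *Suppose either that $\nu(\{0\})=0$, or that signals are unbounded and the equilibrium is inertial. Let $i$ have exactly two neighbors, $j$ and $k$, and let $j$ open with $+$.*

*(i) Agent $i$ starts with $(-,+)$ only if $k$ opens with $+$.*

*(ii) $M_{ij}((-,+)\mid +)\ge0$, and the inequality is strict if signals are unbounded.*

*Proof.* An agent who opens with $-$ has $s_i\le0$. If $k$ opens with $-$, the two openings that $i$ observes cancel and her belief at date 1 is $s_i$. Under either hypothesis she plays $-$ again. This proves (i).

If $k$ opens with $+$, her belief is $s_i+2m$. Among the types that open with $-$, the set $I$ of those that switch is thus the part above the cutoff $-2m$, possibly including types at the cutoff. The types that open with $-$ have average $-m$, so $A(I)\ge-m$. The inequality is strict if signals below $-2m$ have positive probability. By (i), the message equals $A(I)+m$. ∎

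## 5. Deadlock

Consider two adjacent hubs $h,h'$ of the original tree and the four agents between them, in the order
$$
h,\quad k,\quad i,\quad j,\quad l,\quad h'.
$$
We call $k$ the *ally* of $i$, and $j$ her *opponent*. Given an infinite string $\sigma$, the *deadlock history* for $i$ is the one in which she plays $\sigma$, her opponent plays $-\sigma$, and her ally always plays $+$.

We use two strings. The first produces disputes between weak signals and the second between strong signals.

**[W]** $\sigma=(-,+,+,\dots)$, and the hypothesis of Observation 4 holds.

**[S]** $\sigma=(+,+,+,\dots)$, and the essential supremum of $s$ is less than $2m$.

Write $\sigma^n$ for the first $n$ entries of $\sigma$, and $+^n$ for $n$ plus signs. Let $I_n$ be the set of types of $i$ that play $\sigma^n$ when her neighbors follow the deadlock history.

Let $c$ be the essential supremum of the signal on $I_1$. We say that $c$ is *approached from below* if $\nu((c-\eta,c))>0$ for all $\eta>0$. Null sets of types are ignored.

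**Proposition 1.** *Assume [W] or [S]. Assume also that the equilibrium is inertial or that $c$ is approached from below. Then the following hold for all $n\ge1$.*

*(i) On the deadlock history, a type in $I_n$ with signal $s$ has belief at least $s-A(I_n)$ at date $n$.*

*(ii) The set $I_n$ has positive probability and contains every type in $I_1$ with signal $c$. If $c$ is approached from below, then $A(I_n)<c$.*

*(iii) In either state, a given hub is wrong at all of the dates $0,\dots,n-1$ with probability at least*
$$
p^{d+1}\big[\gamma\,P^+(I_n)\,P^-(I_n)\big]^d. \tag{3}
$$

*Proof.* We prove three statements by induction on $n$.

(a) $I_n$ contains the types in $I_1$ with signal $c$. If $c$ is approached from below, it contains all types in $I_1$ whose signals are close enough to $c$.

(b) $P^+_{ki}(+^n\mid\sigma)-P^-_{ki}(+^n\mid\sigma)\ge\gamma$.

(c) When $j$ is forced to play $-\sigma$, agent $i$ plays $\sigma^n$ if and only if her type is in $I_n$ and the first $n-1$ actions of $k$ are $+$.

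All three hold for $n=1$. Suppose that they hold up to $n$.

If $c$ is not approached from below, it is an atom of the signal on $I_1$. In either case, (a) shows that $I_n$ has positive probability. As long as $i$ plays $\sigma$, her ally's branch evolves as under forced play. So (c) gives
$$
P^\theta_{ij}(\sigma^n\mid-\sigma)=P^\theta(I_n)\,P^\theta_{ki}(+^{n-1}\mid\sigma)>0. \tag{4}
$$
An automorphism of $G_d$ exchanges $i$ and $j$. Combining it with the reversal of signs gives
$$
P^\theta_{ji}(-\sigma^n\mid\sigma)=P^{-\theta}_{ij}(\sigma^n\mid-\sigma)>0. \tag{5}
$$
By (a), (b) and (5), the first $n$ dates of the deadlock history have positive probability. The strings on both edges at $i$ are therefore compatible, and we may define
$$
\ell_n=M_{ki}(+^n\mid\sigma),\qquad r_n=M_{ij}(\sigma^n\mid-\sigma),\qquad w_n=M_{ik}(\sigma^n\mid+^n).
$$
Every action after date 0 in $+^n$ and $\sigma^n$ is $+$. By (1), all three sequences are nondecreasing from index 1 to index $n$. Also $\ell_0=0$ and $\ell_1=m$.

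**Step 1.** *The ally's persistence offsets that of the opponent's ally.*

By (4), $r_n=A(I_n)+\ell_{n-1}$. By (5), the opponent's message is $-r_n$. The belief of $i$ at date $n$ on the deadlock history is therefore
$$
s+\ell_n-r_n=s-A(I_n)+(\ell_n-\ell_{n-1})\ \ge\ s-A(I_n). \tag{6}
$$
This is (i).

If $c$ is approached from below, (a) implies $A(I_n)<c$. By (6), all types with signals close enough to $c$ strictly prefer $+$.

Otherwise the equilibrium is inertial and $A(I_n)\le c$. A type with signal $c$ strictly prefers $+$ if $n=1$, because $\ell_1>\ell_0$. If $n\ge2$, she weakly prefers $+$ and played it at the previous date, so she plays it again.

This proves (ii), and (a) for $n+1$.

**Step 2.** *The ally stays loyal with probability at least $\gamma$ in state $+$.*

Let $b_t=M_{ki}(+^{t}-\mid\sigma)$ be the message of an ally who first plays $-$ at date $t$. Thus $b_0=-m$, and (2) gives $b_t\le-w_t$ for $1\le t\le n$.

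Under [S] we have $w_t\ge w_1=m$. Hence $b_t\le-m$ for $0\le t\le n$.

Under [W], Observation 4 applied to $k$, with signs reversed, gives $b_1\le0$. Applied to $i$ it gives $w_2\ge0$. Hence $b_t\le0$ for $1\le t\le n$.

In both cases, a first defection at date $n$ is no more likely in state $+$ than in state $-$. Removing this event cannot lower the difference in (b). So (b) holds for $n+1$.

**Step 3.** *If the ally defects, agent $i$ leaves $\sigma$ at once.*

Suppose that $i$ has played $\sigma^n$ against $-\sigma^n$, and that $k$ first played $-$ at date $n-1$. The belief of $i$ at date $n$ is $s+b_{n-1}-r_n$.

Under [S] we have $r_n\ge r_1=m$, so this belief is at most $c-2m<0$.

Under [W], the case $n=1$ is Observation 4(i). For $n\ge2$ the belief is at most $s-r_2$. Here $s\le0$, and $r_2\ge0$ by Observation 4(ii). The first inequality is strict if $\nu(\{0\})=0$, and the second is strict if signals are unbounded.

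In all cases $i$ plays $-$. This proves (c) for $n+1$ and completes the induction.

**Step 4.** *Deadlocks can enclose a hub.*

Let the state be $+$ and fix a hub $h'$. Label the agents on each of its $d$ paths as above. Consider the following events.

- The hub $h'$ and its $d$ neighbors $l$ have negative signals. This has probability $p^{d+1}$.
- Each $i$ has a type in $I_n$. This has probability $P^+(I_n)$ per path.
- Each $j$ has a type that plays $-\sigma^n$ when $i$ plays $\sigma$ and $l$ always plays $-$. By symmetry this has probability $P^-(I_n)$ per path.
- In each branch $B_{ki}$, facing the forced string $\sigma$, agent $k$ plays $+^n$. By (b) this has probability at least $\gamma$ per path.

These events concern disjoint sets of agents, so their intersection has probability at least (3).

On the intersection, we claim that through date $n-1$ the hub and each $l$ play $-$, each $j$ plays $-\sigma$, each $i$ plays $\sigma$, and each $k$ plays $+$. We argue by induction on the date.

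For $i$, $j$ and $k$, the claim follows from the definition of the events. The hub starts with a negative belief and keeps it by Observation 3. Agent $l$ opens with $-$, and her belief at date 1 is at most $s_l-m+m<0$. From date 1 onward both of her neighbors play $-$, so Observation 3 applies to her as well.

This proves (iii) in state $+$. State $-$ is symmetric. ∎

## 6. Failure of Learning

**Definition 1.** *Learning fails* if there is $\kappa>0$ such that, in either state, each hub is wrong at all dates with probability at least $\kappa$.

Such a failure affects the whole population.

**Observation 5.** *If learning fails, every agent at every date is wrong with probability at least $\kappa$. Almost surely, along any given two-way infinite path, the hubs that are wrong at all dates have density at least $\kappa$.*

*Proof.* An agent can copy a neighbor's previous action. So an agent's error probability at date $t$ is at least that of any agent at distance $D$ from her at date $t+D$. Taking the latter to be a hub proves the first claim.

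For the second, take an automorphism that shifts the path by one hub. All its orbits are infinite, so it acts ergodically on the types, which are i.i.d. given the state. Symmetric play commutes with it. The ergodic theorem gives the claim. ∎

Our main result is the following.

**Theorem 1.** *Let signals be unbounded, and let each agent be uninformed with probability $q>0$. In the inertial equilibrium on $G_d$, learning fails with*
$$
\kappa=p^{d+1}\big(\gamma q^2/4\big)^d.
$$
*If $0$ is approached from below, then with probability at least $\kappa$ the neighbors $i$ and $j$ disagree at every date, and each strictly prefers her own action at every date $t\ge1$.*

*Proof.* Condition [W] holds with $c=0$. By Proposition 1(ii), every $I_n$ contains the uninformed types that open with $-$. They have probability $q/2$ in each state.

In Step 4, restrict each $i$ to these types and each $j$ to the uninformed types that open with $+$. The resulting events decrease in $n$ and have probability at least $\kappa$. So does their intersection, on which the hub is always wrong and $i$ and $j$ always disagree.

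If $0$ is approached from below, the belief of $i$ at date $n\ge1$ is at least $-A(I_n)>0$. The belief of $j$ is its negative. ∎

Suppose in particular that informed agents have atomless, unbounded signals, such as normal ones. Together with the benchmark, Theorem 1 shows that the inertial equilibrium leads to learning *if and only if* $q=0$.

### An Example on the Line

Let informed agents observe the state plus normal noise, and let the state be $+$. The event in the proof looks as follows.

| Agent | $k$ | $i$ | $j$ | $l$ | $h'$ | $l'$ | $j'$ | $i'$ | $k'$ |
|---|---|---|---|---|---|---|---|---|---|
| Signal | $\ge0$ | $0$ | $0$ | $<0$ | $<0$ | $<0$ | $0$ | $0$ | $\ge0$ |
| Date 0 | $+$ | $-$ | $+$ | $-$ | $-$ | $-$ | $+$ | $-$ | $+$ |
| Later dates | $+$ | $+$ | $-$ | $-$ | $-$ | $-$ | $-$ | $+$ | $+$ |

The four uninformed agents toss coins at date 0. Each then sees two neighbors who opened the other way, and switches.

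At date 2, agent $i$ infers from the switch of $j$ that $l$ opened with $-$. This cancels the opening of $k$. But for all she knows, $j$ opened with $+$ because of a weak positive signal, while her own opening was a coin toss. So she strictly prefers $+$. Agent $j$ reasons in the same way and strictly prefers $-$.

Further rounds narrow the range of weak signals that the opponent might hold, but never exhaust it. Strong evidence for $+$ may reach $k$ from the left. It cannot travel further, because $k$ is already playing $+$. The three agents in the middle never again see anyone disagree with them.

### Other Signals and Other Tie-Breaking Rules

Theorem 1 concerns one rule for breaking ties. For other signal structures the choice of a symmetric rule is irrelevant.

**Theorem 2.** *Suppose that one of the following holds.*

*(i) $\nu$ has an atom at some $c<0$ and puts no mass on $(c,0]$.*

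*(ii) $\nu$ has an atom at the top $c$ of its support, and $c<2m$.*

*Then learning fails in the inertial equilibrium on $G_d$. If $c$ is approached from below, learning fails in every symmetric equilibrium. In that case, with positive probability, $i$ and $j$ disagree forever without ever being indifferent.*

*Proof.* Use [W] in case (i) and [S] in case (ii). By Proposition 1(ii), every $I_n$ contains all types with signal $c$. Argue as for Theorem 1, giving each $i$ the signal $c$ and each $j$ the signal $-c$. This yields failure with
$$
\kappa=p^{d+1}\big[\gamma\,P^+(s=c)\,P^-(s=c)\big]^d>0 .
$$
If $c$ is approached from below, the belief of $i$ is $c\ne0$ at date 0 and at least $c-A(I_n)>0$ at date $n\ge1$. The belief of $j$ is its negative. ∎

Three families illustrate the theorem.

*Laplace noise.* Let an agent observe $x=\theta+\varepsilon$, where $\varepsilon$ has density $\frac{\lambda}{2}e^{-\lambda|\varepsilon|}$. Then $s=\lambda(|x+1|-|x-1|)$. Although $x$ has a density, $s$ has an atom at its maximum $c=2\lambda$, and this value is approached from below. Moreover,
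$$
m=\log(2e^{\lambda}-1)>\lambda .
$$
So learning fails in every symmetric equilibrium, for every $\lambda>0$.

*Signals close to normal.* Start from the distribution $\nu$ generated by normal noise. Move the mass in $(-\eta,0)$ to $-\eta$ and the mass in $(0,\eta)$ to $\eta$. Signals remain unbounded, and the change is small in total variation when $\eta$ is small. By case (i), learning fails in every symmetric equilibrium.

*Rounded signals.* Let an agent observe only the interval $[z\eta,(z+1)\eta)$, $z\in\mathbb Z$, that contains her normal observation. Case (i) applies however fine the grid is, so learning fails in the inertial equilibrium.

## 7. Slow Learning

Without atoms, learning is eventually complete. We now show that this guarantee carries no rate.

**Theorem 3.** *Fix $d\ge2$, an atomless symmetric distribution $\nu_0$, a number $q\in(0,1)$, and positive numbers $\varepsilon_t\to0$. There is a symmetric distribution $\nu'$ with a density such that, for $\nu=(1-q)\nu_0+q\nu'$, equilibrium play on $G_d$ is unique and has two properties:*

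*(i) every agent's action converges to the state almost surely;*

*(ii) for all sufficiently large $t$, every agent is wrong at date $t$ with probability at least $\varepsilon_t$.*

*Proof.* Choose a strictly decreasing sequence $Q_n\to0$ with $Q_1=q$ and $Q_{t+3}^{2d}/\varepsilon_t\to\infty$. Put $q_n=Q_n-Q_{n+1}$, and define
$$
y_1=1,\qquad y_{n+1}=q_n\tanh(y_n/4)<y_n .
$$
Let $\nu_n$ be uniform on $\{s: y_n/2\le|s|\le y_n\}$, and let $\nu'=q^{-1}\sum_{n\ge1} q_n\nu_n$.

The distribution $\nu$ has no atoms. So play is unique, we may take the equilibrium to be inertial, and (i) is the benchmark. Condition [W] holds.

We claim that $I_n$ contains all types with signals in $(-y_n,0)$. This is clear for $n=1$. Suppose that it holds for $n$. All signals in $I_n$ are negative, and $I_n$ contains the negative half of the $n$th layer. Hence
$$
P^-(I_n)-P^+(I_n)=\int_{I_n}2\tanh(|s|/2)\,\nu(ds)\ \ge\ q_n\tanh(y_n/4)=y_{n+1}.
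$$
Since $P^-(I_n)\le1$, it follows that
$$
A(I_n)\le\log(1-y_{n+1})\le-y_{n+1}.
$$
By Proposition 1(i), every type with a signal in $(-y_{n+1},0)$ strictly prefers $+$ at date $n$. This proves the claim.

Thus $I_n$ contains the negative halves of all layers from the $n$th onward, which carry $\nu$-mass at least $Q_n/2$. On $[-1,1]$ the density of $P^\theta$ with respect to $\nu$ exceeds $1/2$. So $P^\theta(I_n)\ge Q_n/4$ in both states.

Every agent is within distance 2 of a hub. By the copying argument in Observation 5, her error probability at date $t$ is at least that of the hub at one of the dates $t$, $t+1$, $t+2$. By (3) with $n=t+3$, it is at least
$$
p^{d+1}\gamma^d\,(Q_{t+3}/4)^{2d}.
$$
This exceeds $\varepsilon_t$ for all large $t$. ∎

## 8. Conclusions

This paper shows that atomless private beliefs are a substantive requirement for learning from repeated actions. Unbounded signals do not replace them, and the disagreement that atoms create can be strict at every date. Distributions that are close to having an atom can delay learning beyond any prescribed rate.

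Our results rely on symmetry of the prior, the signals and the equilibrium. They also concern infinite networks. An action at date $t$ depends only on agents within distance $t$, so our error bounds for the inertial equilibrium on the line carry over to date $t$ on any ring with at least $2t+2$ agents. We do not determine long-run play on a fixed finite ring.

Two further questions remain. First, does learning hold for generic asymmetric signals with finitely many values? Second, do forward-looking agents escape deadlock? The cost of a concession vanishes as a dispute goes on, while a concession may prompt neighbors to reveal what they know.
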